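\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\To{\longrightarrow}
\newcommand\id{\operatorname{id}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}

\title{Ulrich bundles and branching programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex hypersurface of degree $d$ in $\PP^n$ carries an Ulrich sheaf, by a theorem of Backelin and Herzog. For a general hypersurface the rank of their sheaf is essentially exponential in the number $N$ of monomials of degree $d$.

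We show that this is not the true order of growth: there is always an Ulrich sheaf of rank at most $\exp(N^{7/8+o(1)})$ as $d\to\infty$, uniformly in $n$. For fixed $d$ and growing $n$ the bound drops from $\exp O(n^{d-1})$ to $\exp O(n^{d-\lfloor d/8\rfloor+1})$.

The main step writes an arbitrary form of degree $k$, times an identity matrix of singly exponential size, as a product of $8k$ square matrices with affine linear entries.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The standard way to describe a hypersurface $X=\{f=0\}\subset\PP^n$ by linear algebra is to break $f$ into products of linear forms, attach a small matrix to each product, and take the tensor product of these matrices. The result is a square matrix of linear forms whose cokernel is a sheaf on $X$, called an \emph{Ulrich sheaf}. This always succeeds \cite{BH,HUB}, but every summand of $f$ multiplies the rank by $d=\deg f$.

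Ulrich sheaves give determinantal formulae for Chow forms \cite{ES}. They are now known not to exist on every variety \cite{An}. On hypersurfaces the problem is instead their minimal rank, the \emph{Ulrich complexity} of \cite{BES}. Write
$$
N_d\ :=\ \binom{n+d}{n}
$$
for the number of monomials of degree $d$. A general $f$ is not a sum of fewer than $N_d/(dn+1)$ products of linear forms, so the sheaves just described have
\begin{equation}\label{old}
\log_d(\text{rank})\ \ge\ \frac{N_d}{dn+1}-2 .
\end{equation}
Manivel \cite{Ma} draws attention to this exponential dependence on the number of monomials, suggests that the difficulty is intrinsic, and asks for Ulrich bundles of rank as small as possible.

Recent work has concentrated on lower bounds; see for instance \cite{BES,LRT,Kth}. Its target is the rank $2^{\lfloor n/2\rfloor-1}$ conjectured in \cite{BGS}, which is sharp for quadrics. For quadrics, then, the right-hand side of \eqref{old} has the correct order in $n$. We know of no construction in the literature which improves on its order $n^{d-1}$ for general complex hypersurfaces of fixed degree.

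Here we show that \eqref{old} has the wrong order in every degree $d\ge24$, and that for large $d$ it is too big by a fixed power of $N_d$. We do not determine the correct order. A large gap to the lower bounds remains, and is discussed in Section~\ref{limits}.

\subsection*{Statement of results}
Fix $n\ge2$. Let $R=\C[x_0,\dots,x_n]$, and let $R_d$ be its degree $d$ part. A \emph{linear root} of $f\in R_d$ is a square matrix $T$ of linear forms such that $T^d=f\cdot\id$. Equivalently, it is a representation of the generalised Clifford algebra of $f$.

\begin{Main}\label{main}
Let $d\ge8$, and set
\begin{equation}\label{s}
k\,:=\,\lfloor d/8\rfloor,\qquad
s\,:=\,\min\left\{N_{d-k},\ \left\lceil\frac{N_d}{N_k}\log N_d\right\rceil\right\}.
\end{equation}
Then every non-zero $f\in R_d$ has a linear root of size at most $d^{(2n+3)s}$. In particular, every smooth hypersurface of degree $d$ in $\PP^n$ carries an Ulrich bundle whose rank $r$ satisfies
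\begin{itemize}
\item $\log r\,\le\,C_d\,n^{d-\lfloor d/8\rfloor+1}$, where $C_d$ depends only on $d$, and
\item $\log r\,\le\,C\,N_d^{\,7/8+2/d}\,(\log N_d)^3$, where $C$ is an absolute constant.
\end{itemize}
\end{Main}

We keep the tensor product construction but feed it much bigger summands. A product of linear forms has $dn+1$ parameters. Our summands have $N_k$, being of the form
\begin{equation}\label{block}
z^{d-k}h,\qquad z\in R_1,\quad h\in R_k\ \text{ arbitrary.}
\end{equation}
One would expect \eqref{block} to be as hard to linearise as $h$, in which case nothing would be gained. In fact the factor $z^{d-k}$ makes it far easier. Setting $z=1$, the statement is the following.

\begin{Main}\label{affine}
Let $h\in R_k$ with $k\ge1$. There are an integer $m\le4k(3k)^{2n}$ and $m\times m$ matrices $M_1,\dots,M_{8k}$, whose entries are polynomials of degree at most $1$, such that
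$$
M_{8k}\cdots M_2M_1\ =\ h\cdot\id .
$$
\end{Main}

Thus allowing $8k$ factors instead of $k$ brings the size down to a single exponential in $n$, however many monomials $h$ has.

The proof has two parts. An identity between differential operators factors $h\cdot\id$ into $k$ \emph{rectangular} matrices of linear forms, through spaces only about twice as large as the one we start from. We then make these matrices square. To do so we split $\C^m$ into two halves, and multiply one half by $h$ while using the other to store the intermediate results. The second half is returned to its original state at the end, so the two can then exchange roles. This way of borrowing memory comes from the theory of branching programs; Section~\ref{related} describes what we take from there.

\section{Linear factorisations}

This section collects the classical facts we need, with proofs so that the sizes can be followed. They go back to \cite{Ch,BH,HUB}; see \cite{Be} for an introduction to Ulrich bundles.

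Given vector spaces $V,W$ over $\C$, a \emph{matrix} $V\to W$ will mean an $R$-linear map $V\otimes R\to W\otimes R$. We call it \emph{linear} if its entries lie in $R_1$, and \emph{affine} if they lie in $R_0\oplus R_1$.

\begin{Def}
A \emph{linear factorisation} of $f\in R_d$, of size $m$, is a sequence of linear $m\times m$ matrices $L_1,\dots,L_d$ with $L_d\cdots L_1=f\cdot\id$.
\end{Def}

\begin{Lem}\label{cyclic}
If $f\ne0$ has a linear factorisation of size $m$, then it has a linear root of size $dm$.
\end{Lem}

\begin{proof}
The $L_i$ are invertible over the fraction field of $R$. So each cyclic rotation $L_i\cdots L_1L_d\cdots L_{i+1}$ of their product is conjugate to $f\cdot\id$, and hence equal to it. Let $T$ be the endomorphism of $\bigoplus_{i\in\mathbb Z/d}\C^m$ which maps summand $i-1$ to summand $i$ by $L_i$. Then $T^d$ is block diagonal, with these rotations as its blocks.
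\end{proof}

\begin{Lem}\label{sum}
If $f_1,\dots,f_s\in R_d$ have linear roots of sizes $m_1,\dots,m_s$, then $f_1+\dots+f_s$ has a linear root of size $d^{s-1}m_1\cdots m_s$.
\end{Lem}

\begin{proof}
By induction we may take $s=2$. Let $T_1,T_2$ be the roots, and let $\zeta$ be a primitive $d$th root of unity. The $d\times d$ clock and shift matrices $U_1,U_2$ satisfy $U_1^d=U_2^d=\id$ and $U_1U_2=\zeta U_2U_1$. So
$$
Y_1\,:=\,T_1\otimes\id\otimes\,U_1\quad\text{and}\quad Y_2\,:=\,\id\otimes\,T_2\otimes U_2
$$
satisfy $Y_1Y_2=\zeta Y_2Y_1$. The Gaussian binomial coefficients $\binom di_\zeta$ vanish for $0<i<d$, so $(Y_1+Y_2)^d=Y_1^d+Y_2^d=(f_1+f_2)\cdot\id$.
\end{proof}

Recall that a non-zero sheaf $E$ on a hypersurface $X\subset\PP^n$ is \emph{Ulrich} if $H^*(E(-i))=0$ for $1\le i\le n-1$.

\begin{Lem}\label{ulrich}
Suppose $X=\{f=0\}$ is smooth of degree $d$, and $f$ has a linear root $T$ of size $m$. Then $X$ carries an Ulrich bundle of rank $m/d$.
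\end{Lem}

\begin{proof}
Since $(\det T)^d=f^m\ne0$, we have an exact sequence
$$
0\To\cO_{\PP^n}(-1)^{\oplus m}\stackrel T\To\cO_{\PP^n}^{\oplus m}\To E\To0,
$$
which gives the required vanishing. As $f\cdot\id=T\circ T^{d-1}$, the sheaf $E$ is annihilated by $f$, so it is an $\cO_X$-module. It has depth $n-1$ at each closed point of the smooth variety $X$, so it is locally free. Its rank is the order of vanishing $m/d$ of $\det T$ along $X$.
\end{proof}

\section{From rectangular to square factorisations}\label{square}

In this section we prove Theorem~\ref{affine}. Fix $h\in R_k$ with $k\ge1$. We first drop the requirement that the factors be square.

\begin{Prop}\label{rect}
There are vector spaces $V_0,\dots,V_k$, with $V_0=V_k$ of dimension $0<r\le(3k)^{2n}$, and linear matrices $A_j\colon V_{j-1}\to V_j$ such that
\begin{equation}\label{ABP}
A_k\cdots A_1\ =\ h\cdot\id\qquad\text{and}\qquad\sum_{j=1}^k\dim V_j\ \le\ 2kr.
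\end{equation}
\end{Prop}

\begin{proof}
Take new variables $y_0,\dots,y_n$, and let $\Pi_i$ be the space of forms of degree $i$ in them. On $R[y_0,\dots,y_n]$ consider the two $R$-linear operators
$$
D\,:=\,\sum_{i=0}^nx_i\frac\partial{\partial y_i}\,,\qquad
a\,:=\,\text{multiplication by }\ \frac1{k!}\,D\big(h(y)\big).
$$
They define linear matrices $D\colon\Pi_i\to\Pi_{i-1}$ and $a\colon\Pi_i\to\Pi_{i+k-1}$.

Since $D$ is a derivation, its commutator with multiplication by $g$ is multiplication by $D(g)$. Also $D^k(h(y))=k!\,h(x)$ by Taylor's formula. So the $(k-1)$-fold commutator $[D,[D,\dots[D,a]\dots]]$ is multiplication by $h(x)$. Expanding it gives
\begin{equation}\label{comm}
\sum_{j=0}^{k-1}c_j\,D^{k-1-j}\,a\,D^j\ =\ h\cdot\id,\qquad\text{where }c_j:=(-1)^j\binom{k-1}j.
\end{equation}

Now set $\ell:=2nk^2$ and
$$
V_0:=\Pi_\ell\oplus0,\qquad V_j:=\Pi_{\ell-j}\oplus\Pi_{\ell+k-j}\ \ (0<j<k),\qquad V_k:=0\oplus\Pi_\ell.
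$$
We identify both $V_0$ and $V_k$ with $\Pi_\ell$. For $0\le j<k$ define
$$
A_{j+1}(u,v)\ :=\ (Du,\ Dv+c_j\,au),
$$
replacing the first component by $0$ when $j=k-1$. Starting from $(u,0)\in V_0$, the first component after $j<k$ steps is $D^ju$. It contributes $c_jaD^ju$ to the second component at the next step, and $D$ is then applied a further $k-1-j$ times. Hence $A_k\cdots A_1=h\cdot\id$ by \eqref{comm}.

It remains to estimate dimensions. Using $\binom pn\le(3p/n)^n$, we have
$$
r\ =\ \binom{\ell+n}n\ \le\ \big(3(2k^2+1)\big)^n\ \le\ (3k)^{2n}.
$$
Furthermore,
$$
\frac{\dim\Pi_{\ell+k}}r\ =\ \prod_{i=1}^n\Big(1+\frac k{\ell+i}\Big)\ \le\ \exp\Big(\frac1{2k}\Big)\ \le\ 1+\frac1k\,.
$$
So $\dim V_j\le(2+\frac1k)r$ for $0<j<k$, and the sum in \eqref{ABP} is at most $(k-1)(2+\frac1k)r+r\le2kr$.
\end{proof}

\subsection{Scalar matrices}
Fix the data of Proposition~\ref{rect}. Every matrix we build from the $A_j$ will be encoded by a matrix of complex numbers, as follows. For $i\ge j$ set
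$$
A_{ij}\ :=\ A_i\cdots A_{j+1}\ \colon\ V_j\To V_i,
$$
with $A_{jj}=\id$. Thus $A_{k0}=h\cdot\id$.

By a \emph{word} we mean a sequence $w=(w_1,\dots,w_{3k})$ of elements of $\{0,\dots,k\}$. We write $V_w:=\bigoplus_\alpha V_{w_\alpha}$. Given two words $w,w'$, call a complex $3k\times3k$ matrix $g$ \emph{admissible from $w$ to $w'$} if
$$
g_{\alpha\beta}\ne0\quad\Longrightarrow\quad w'_\alpha\ge w_\beta.
$$
Such a $g$ defines a matrix $[g]\colon V_w\to V_{w'}$. Its $(\alpha,\beta)$ block is $g_{\alpha\beta}A_{w'_\alpha w_\beta}$ if $w'_\alpha\ge w_\beta$, and is zero otherwise.

\begin{Lem}\label{functor}\
\begin{enumerate}
\item[(a)] If $g$ is admissible from $w$ to $w'$, and $g'$ from $w'$ to $w''$, then $g'g$ is admissible from $w$ to $w''$ and $[g'g]=[g'][g]$.
\item[(b)] If $w'_\alpha-w_\beta\in\{0,1\}$ whenever $g_{\alpha\beta}\ne0$, then $[g]$ is affine.
\end{enumerate}
\end{Lem}

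\begin{proof}
If $g'_{\alpha\beta}g_{\beta\gamma}\ne0$, then $w''_\alpha\ge w'_\beta\ge w_\gamma$ and $A_{w''_\alpha w'_\beta}A_{w'_\beta w_\gamma}=A_{w''_\alpha w_\gamma}$. Summing over $\beta$ gives (a). In (b) every block is a scalar multiple of an identity matrix or of some $A_j$.
\end{proof}

The words we use are the windows of length $3k$ in the sequence
$$
(u_1,\dots,u_{5k})\ :=\ (\,\underbrace{0,\dots,0}_{2k}\,,\,1,2,\dots,k,\,\underbrace{k,\dots,k}_{2k}\,).
$$
That is, $w^j:=(u_{j+1},\dots,u_{j+3k})$ for $0\le j\le2k$. Setting $W:=V_1\oplus\dots\oplus V_k$, we have
\begin{equation}\label{window}
V_{w^j}\ =\ V_0^{\oplus(2k-j)}\,\oplus\,W\,\oplus\,V_k^{\oplus j}.
\end{equation}
Since $\dim V_0=\dim V_k$, \emph{these spaces all have the same dimension} $2kr+\dim W$. So matrices between them are square.

Let $S$ be the $3k\times3k$ shift matrix, with $S_{\alpha,\alpha+1}=1$ and all other entries zero. Let $S^t$ be its transpose.

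\begin{Lem}\label{steps}
Take any $\lambda\in\C$.
\begin{enumerate}
\item[(a)] $1-\lambda S^t$ is admissible from $w^j$ to $w^j$, for $0\le j\le 2k$.
\item[(b)] $1-\lambda S$ is admissible from $w^{j-1}$ to $w^j$, for $1\le j\le 2k$.
\end{enumerate}
In both cases the associated matrix is square and affine.
\end{Lem}

\begin{proof}
Consecutive terms of $(u_i)$ increase by $0$ or $1$. In (a) the non-zero entries lie in positions $(\alpha,\alpha)$ and $(\alpha+1,\alpha)$. The corresponding differences in Lemma~\ref{functor}(b) are $0$ and $u_{j+\alpha+1}-u_{j+\alpha}$.

In (b) they lie in positions $(\alpha,\alpha)$ and $(\alpha,\alpha+1)$. The differences are
$$
w^j_\alpha-w^{j-1}_\alpha\,=\,u_{j+\alpha}-u_{j+\alpha-1}\qquad\text{and}\qquad w^j_\alpha-w^{j-1}_{\alpha+1}\,=\,0.
$$
All of these lie in $\{0,1\}$.
\end{proof}

\subsection{Multiplying half of the coordinates}
Each step of type (b) exchanges one copy of $V_0$ in \eqref{window} for a copy of $V_k$, but it also disturbs $W$. We use $k$ steps of type (a) beforehand, and $k$ more afterwards, to cancel the disturbance.

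\begin{Prop}\label{half}
The endomorphism $\diag(h\cdot\id,\,\id)$ of $\C^{2kr}\oplus\C^{2kr}$ is a product of $4k$ square affine matrices.
\end{Prop}

\begin{proof}
Consider the $3k\times3k$ matrices
\begin{equation}\label{PQ}
\begin{aligned}
P\ &:=\ 1+S^k+S^{2k}\ =\prod_{\lambda^{3k}=1,\ \lambda^k\ne1}(1-\lambda S),\\
Q\ &:=\ 1-(S^t)^k\ =\ \prod_{\lambda^k=1}(1-\lambda S^t).
\end{aligned}
\end{equation}
The first product has $2k$ factors and the second has $k$. We use the factors of $Q$ to pass from $w^0$ to itself, then those of $P$ to pass along $w^0\to w^1\to\dots\to w^{2k}$, then those of $Q$ to pass from $w^{2k}$ to itself. By Lemmas~\ref{functor} and~\ref{steps} this expresses
$$
[QPQ]\ \colon\ V_{w^0}\To V_{w^{2k}}
$$
as a product of $4k$ square affine matrices.

To identify it we multiply out, in blocks of size $k$:
$$
QPQ\ =\
\begin{pmatrix}1&0&0\\-1&1&0\\0&-1&1\end{pmatrix}
\begin{pmatrix}1&1&1\\0&1&1\\0&0&1\end{pmatrix}
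\begin{pmatrix}1&0&0\\-1&1&0\\0&-1&1\end{pmatrix}
\ =\
\begin{pmatrix}0&0&1\\-1&0&0\\1&-1&0\end{pmatrix}.
$$
These blocks correspond to the decompositions
$$
V_{w^0}\,=\,V_0^{\oplus k}\oplus V_0^{\oplus k}\oplus W,\qquad V_{w^{2k}}\,=\,W\oplus V_k^{\oplus k}\oplus V_k^{\oplus k}.
$$
The top right block joins each $V_j\subset W$ to itself by $A_{jj}=\id$. The other non-zero blocks join copies of $V_0$ to copies of $V_k$ by $\pm A_{k0}=\pm h\cdot\id$. Therefore
$$
[QPQ](v_1,v_2,p)\ =\ \big(p,\ -hv_1,\ h(v_1-v_2)\big).
$$
Composing with a constant isomorphism turns this into
$$
(v_1,v_2,p)\ \longmapsto\ (hv_1,hv_2,p).
$$
We absorb that isomorphism into the last factor, which remains affine.

Finally, $\dim W\le2kr$ by \eqref{ABP}. So adding an identity block of size $2kr-\dim W$ to each factor gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
Set $m:=4kr\le4k(3k)^{2n}$. Conjugating Proposition~\ref{half} by the swap of the two summands shows that $\diag(\id,\,h\cdot\id)$ is also a product of $4k$ affine $m\times m$ matrices. Multiplying the two products gives $h\cdot\id$.
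\end{proof}

\section{Proof of the main theorem}

We now fix $d\ge8$ and $k=\lfloor d/8\rfloor$. First we put back the linear form $z$ of \eqref{block}.

\begin{Prop}\label{piece}
For any non-zero $z\in R_1$ and $h\in R_k$, the form $z^{d-k}h$ has a linear root of size at most $d^{2n+2}$.
\end{Prop}

\begin{proof}
Since $d\ge8k$, we can pad the product in Theorem~\ref{affine} with identity matrices to get $M_d\cdots M_1=h\cdot\id$. Introduce a new variable $t$ and set $L_i(x,t):=tM_i(x/t)$. Its entries are linear forms in $(x,t)$, and
$$
L_d\cdots L_1\ =\ t^d\,h(x/t)\cdot\id\ =\ t^{d-k}h(x)\cdot\id.
$$
Substituting $t=z$ gives a linear factorisation of $z^{d-k}h$ of size
$$
m\ \le\ 4k(3k)^{2n}\ \le\ d^{2n+1}.
$$
Now apply Lemma~\ref{cyclic}.
\end{proof}

Next we bound the number of such summands needed to write an arbitrary form.

\begin{Lem}\label{span}
With $s$ as in \eqref{s}, there are $z_1,\dots,z_s\in R_1$ such that
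$$
R_d\ =\ z_1^{d-k}R_k+\dots+z_s^{d-k}R_k.
$$
\end{Lem}

\begin{proof}
The space $R_{d-k}$ has a basis consisting of powers of linear forms, so $N_{d-k}$ summands suffice.

For the other bound, give $R_d$ a Hermitian metric invariant under the unitary group $U(n+1)$. Write $\pi_F$ for orthogonal projection onto a subspace $F$. Let $F:=x_0^{d-k}R_k$, which has dimension $N_k$. Its translates $gF$, for $g\in U(n+1)$, are all of the form $z^{d-k}R_k$. Since $R_d$ is an irreducible representation, Schur's lemma gives
\begin{equation}\label{schur}
\int_{U(n+1)}\pi_{gF}\,dg\ =\ \frac{N_k}{N_d}\cdot\id.
\end{equation}

Let $G\subset R_d$ be any subspace, of codimension $c$. By \eqref{schur} there is a $g$ with
$$
\tr\big(\pi_{G^\perp}\pi_{gF}\pi_{G^\perp}\big)\ \ge\ cN_k/N_d.
$$
This operator is self-adjoint with eigenvalues in $[0,1]$, so its rank is at least its trace. Its image lies in $\pi_{G^\perp}(gF)\cong(G+gF)/G$. Hence $G+gF$ has codimension at most $c\,(1-N_k/N_d)$.

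Starting from $G=0$ and repeating $i\ge1$ times, we find $i$ translates of $F$ whose sum has codimension at most
$$
N_d\,(1-N_k/N_d)^i\ <\ N_d\exp(-iN_k/N_d).
$$
The right-hand side is at most $1$ once $i\ge(N_d/N_k)\log N_d$, so the sum is then $R_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{span}, $f$ is a sum of at most $s$ non-zero forms $z_i^{d-k}h_i$. So Proposition~\ref{piece} and Lemma~\ref{sum} give it a linear root of size at most
$$
d^{s-1}\cdot d^{(2n+2)s}\ \le\ d^{(2n+3)s}.
$$
If $\{f=0\}$ is smooth, Lemma~\ref{ulrich} then gives an Ulrich bundle of rank $r$ with
\begin{equation}\label{logr}
\log r\ \le\ (2n+3)\,s\log d.
\end{equation}
The first estimate of the theorem follows from $s\le N_{d-k}\le(n+1)^{d-k}$.

For the second, write $N_d=\prod_{i=1}^d(1+n/i)$. The factors decrease with $i$, so $N_k\ge N_d^{k/d}$. Therefore
$$
s\ \le\ 2N_d^{1-k/d}\log N_d.
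$$
We also have $N_d\ge2^{\min(n,d)}$ and $N_d\ge(n/d)^d$. If $n\le d$, the former gives $n\le\log_2N_d$. If $n\ge d$, the two together give $n\le dN_d^{1/d}\le N_d^{1/d}\log_2N_d$. Finally $d\le N_d$. Substituting all of this into \eqref{logr} gives
$$
\log r\ \le\ C\,N_d^{1-k/d+1/d}(\log N_d)^3
$$
for an absolute constant $C$. Since $k\ge(d-7)/8$, the exponent is at most $\frac78+\frac2d$.
\end{proof}

\begin{Rem}
Smoothness was only used to make the sheaf $E$ of Lemma~\ref{ulrich} locally free. For any non-zero $f$ we get an Ulrich sheaf which is annihilated by $f$ and has at most $d^{(2n+3)s}$ independent sections.
\end{Rem}

\section{Relationship to the work of Backelin--Herzog and Potechin}\label{related}

The passage from summands to their sum in Lemma~\ref{sum} is that of Childs \cite{Ch} and Backelin--Herzog \cite{BH}; see also \cite{HUB,BES}. Applied to a sum of $s$ products of linear forms, their construction gives a linear factorisation of size $d^{s-1}$, and so an Ulrich sheaf of rank $d^{s-2}$. Products of $d$ linear forms make up a variety of dimension $dn+1$, which gives \eqref{old}. What is new here is the choice of summands, and Theorem~\ref{affine}, which makes that choice affordable.

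In complexity theory a product of rectangular matrices like \eqref{ABP} is called an algebraic branching program. Three ideas from that subject appear in Section~\ref{square}.
\begin{itemize}
\item A single step of type (b) in Lemma~\ref{steps} is the block bidiagonal matrix used to turn a branching program into a determinant, as in Valiant's work \cite{Va}.
\item Computing with registers that already hold other data, and restoring them afterwards, is the method of Ben-Or and Cleve \cite{BC} and of catalytic computation \cite{BCKLS}.
\item Potechin \cite{Po} discovered that sufficiently many copies of any Boolean function can be computed by a branching program of bounded width per copy. Proposition~\ref{rect} is an algebraic statement of the same kind. The identity \eqref{comm} behind it is a differential version of recovering $h(x)$ from the values of $h$ along a line through $x$, a device used by Cook and Mertz \cite{CM}.
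\end{itemize}
For our application two further things are essential. The product must be $h$ times the \emph{whole} identity matrix, since otherwise Lemma~\ref{sum} does not produce a root of $f$. And the number of factors must be \emph{linear} in $k$, since it is this that lets us take $k$ proportional to $d$. Both are provided by \eqref{PQ}, which passes $2k$ copies of $V_0$ through a single copy of $W$ in only $4k$ steps.

\section{Limits of the method}\label{limits}

\subsection{Hypersurfaces of singly exponential complexity}
For some large families of smooth hypersurfaces the saving is much greater than in Theorem~\ref{main}. Keeping $k=\lfloor d/8\rfloor\ge1$, consider the forms
\begin{equation}\label{fermat}
f\ =\ x_0^{d-k}h_0+\dots+x_n^{d-k}h_n,\qquad h_i\in R_k.
\end{equation}

\begin{Prop}
Every non-zero form \eqref{fermat} has a linear root of size at most $d^{(2n+3)(n+1)}$. The general one defines a smooth hypersurface, and is not a sum of fewer than $(n+1)N_k/(dn+1)$ products of linear forms.
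\end{Prop}

\begin{proof}
The first claim follows from Proposition~\ref{piece} and Lemma~\ref{sum}. The family contains the Fermat form, so its general member is smooth. Since $2(d-k)>d$, no monomial of degree $d$ is divisible by two of the $x_i^{d-k}$. So the forms \eqref{fermat} make up a vector space of dimension $(n+1)N_k$, and the last claim follows by counting dimensions.
\end{proof}

For instance, take $d=8n$. Then these hypersurfaces carry Ulrich bundles of rank $\exp O(n^2\log n)$. On the general one, every bundle built from products of linear forms as in \cite{BH} has rank doubly exponential in $n$.

\subsection{What remains open}
Theorem~\ref{affine} leaves little room when $k$ is large compared to $n$. At least $k$ factors are needed, for reasons of degree. And $8k$ affine $m\times m$ matrices depend on $8k(n+2)m^2$ parameters, so for general $h$ we must have
$$
8k(n+2)\,m^2\ \ge\ N_k\ \ge\ (k/n)^n.
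$$
Thus for $k\ge n^2$ and $n$ large, both the number of factors and $\log m$ are optimal up to constants.

We make no such claim for Theorem~\ref{main}. Replacing $8$ by a smaller constant $c$ in Theorem~\ref{affine} would replace the exponent $\frac78$ by $1-\frac1c$. We do not know whether the Ulrich complexity of a general complex hypersurface of fixed degree is singly exponential in $n$, as it is for quadrics.

\begin{thebibliography}{BCKLS}

\bibitem[An]{An} C.~Anghel, \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, preprint (2026), arXiv:2609.02718.

\bibitem[BH]{BH} J.~Backelin and J.~Herzog, \emph{On Ulrich-modules over hypersurface rings}, in: Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. \textbf{15}, Springer, 1989, 63--68.

\bibitem[Be]{Be} A.~Beauville, \emph{An introduction to Ulrich bundles}, Eur. J. Math. \textbf{4} (2018), 26--36.

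\bibitem[BC]{BC} M.~Ben-Or and R.~Cleve, \emph{Computing algebraic formulas using a constant number of registers}, SIAM J. Comput. \textbf{21} (1992), 54--58.

\bibitem[BES]{BES} M.~Bl\"aser, D.~Eisenbud and F.-O.~Schreyer, \emph{Ulrich complexity}, Differential Geom. Appl. \textbf{55} (2017), 128--145.

\bibitem[BGS]{BGS} R.-O.~Buchweitz, G.-M.~Greuel and F.-O.~Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. \textbf{88} (1987), 165--182.

\bibitem[BCKLS]{BCKLS} H.~Buhrman, R.~Cleve, M.~Kouck\'y, B.~Loff and F.~Speelman, \emph{Computing with a full memory: catalytic space}, in: Proc. 46th ACM Symposium on Theory of Computing, 2014.

\bibitem[Ch]{Ch} L.\,N.~Childs, \emph{Linearizing of $n$-ic forms and generalized Clifford algebras}, Linear and Multilinear Algebra \textbf{5} (1978), 267--278.

\bibitem[CM]{CM} J.~Cook and I.~Mertz, \emph{Tree evaluation is in space $O(\log n\cdot\log\log n)$}, in: Proc. 56th ACM Symposium on Theory of Computing, 2024.

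\bibitem[ES]{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Resultants and Chow forms via exterior syzygies} (with an appendix by J.~Weyman), J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem[HUB]{HUB} J.~Herzog, B.~Ulrich and J.~Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991), 187--202.

\bibitem[Kth]{Kth} \emph{A K-theory obstruction to ranks of Ulrich bundles}, preprint (2026), arXiv:2612.10140.

\bibitem[LRT]{LRT} A.\,F.~Lopez, D.~Raychaudhury and Y.~Takahashi, \emph{A linear lower bound on the Ulrich complexity of hypersurfaces}, preprint (2026), arXiv:2607.03944.

\bibitem[Ma]{Ma} L.~Manivel, \emph{Ulrich and aCM bundles from invariant theory}, arXiv:1803.07857.

\bibitem[Po]{Po} A.~Potechin, \emph{A note on amortized branching program complexity}, arXiv:1611.06632.

\bibitem[Va]{Va} L.\,G.~Valiant, \emph{Completeness classes in algebra}, in: Proc. 11th ACM Symposium on Theory of Computing, 1979, 249--261.

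\end{thebibliography}

\end{document}
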